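\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\credit}[1]{\smallskip\noindent{\textbf{#1.\ }}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title{Recognizing hereditary classes of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fomin and Zelevinsky \cite{FZ} proved that a cluster algebra has finite type exactly when its diagram is \emph{2-finite}, meaning that no sequence of mutations produces an edge of weight at least $4$. Seven \cite{S1} asked how this can be recognized without an unspecified number of mutations. He answered the question by listing the minimal 2-infinite diagrams. They form finitely many infinite series, together with finitely many exceptional diagrams.

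Finite type is one of many properties that are preserved by mutation and inherited by subdiagrams. Acyclic type is another, and so is the absence of a prescribed subdiagram from the whole mutation class. We call such properties \emph{hereditary}. Seven's theorem thus leads to two problems.

\begin{problem}\label{pb:list}
Which hereditary properties have obstructions that form finitely many series?
\end{problem}

\begin{problem}\label{pb:number}
How many mutations are needed, in the worst case, to decide whether a diagram with $n$ vertices is 2-finite?
\end{problem}

We study Problem~\ref{pb:list} for simply-laced diagrams under the standing assumption of \cite{S1} that all cycles are oriented. In this setting we show that the obstructions form finitely many series for \emph{every} hereditary property that fails for one particular 7-vertex diagram $\Theta$ (Theorem~\ref{th:main}). In particular this holds for acyclic type, wild types included (Corollary~\ref{cor:acyclic}). For properties that hold for $\Theta$, the conclusion remains true on a subclass $\UU$, which contains all simply-laced diagrams of Seven's list other than the non-oriented cycles. One would like to drop the restrictions on $\Theta$ and on the weights. We prove that neither can be dropped (Proposition~\ref{pr:sharp}).

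We solve Problem~\ref{pb:number} for all $n\geq14$. The answer is exactly $\lceil 3n/2\rceil-2$, and for simply-laced diagrams it is exactly $\lfloor 3n/2\rfloor-2$ (Theorem~\ref{th:number}).

Two things are left open. The proof of Theorem~\ref{th:main} shows that the finite lists exist but does not exhibit them. For $n\leq13$ we bound the answer to Problem~\ref{pb:number} by $19$ but do not determine it. Theorem~\ref{th:number} uses Seven's list and three diameters from \cite{CP}, both obtained with computer assistance. Theorem~\ref{th:main} uses neither.

Let us recall the closest earlier work. Finite and affine type have criteria in terms of quasi-Cartan companions \cite{BGZ,S2}, and the simply-laced part of Seven's list was explained by tilting theory in \cite{BRS}. Minimal obstructions to finite mutation type were bounded in size in \cite{FeST1} and classified for quivers in \cite{La}. Each of these results concerns one class of mutation-finite diagrams. Acyclic type was recently shown to be decidable for quivers with four vertices \cite{AHJL}. The order on mutation classes that we use appears in \cite{FIL}.

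The main step in the proof of Theorem~\ref{th:main} is that, within $\UU$, an edge can be contracted by means of mutations and deletions of vertices. The mutations need not be close to the edge. We find them by dismantling the diagram, in the spirit of Muller's Banff algorithm \cite{Mu}, while keeping track of $c$-vectors. The second step is a well-quasi-ordering argument. It is modelled on Thomas's theorem on series-parallel graphs \cite{Th}; a related use of Kruskal's theorem, for arborescent links, is in \cite{DLM}. Our lower bound for Problem~\ref{pb:number} is a flip distance estimate of the kind studied in \cite{CP,PP}.

Section~\ref{sec:def} contains definitions and Section~\ref{sec:main} the statements. The two lemmas behind Theorem~\ref{th:main} are proved in Sections~\ref{sec:contract} and~\ref{sec:wqo}. Section~\ref{sec:pfmain} completes the treatment of Problem~\ref{pb:list}, and Section~\ref{sec:number} treats Problem~\ref{pb:number}.

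\section{Basic Definitions}\label{sec:def}

Diagrams, their mutations $\mu_k$, and the names of the diagrams in Seven's list are as in \cite{S1}. Subdiagrams and cycles are always induced. An edge is \emph{heavy} if its weight is at least $4$. A \emph{quiver} is a skew-symmetric integer matrix $(b_{ij})$, with $b_{ij}>0$ counting the arrows $i\to j$. We regard simply-laced diagrams as quivers.

\begin{definition}
A diagram $X$ is a \emph{minor} of $\Gamma$, written $X\preceq\Gamma$, if it is isomorphic to a subdiagram of a diagram mutation equivalent to $\Gamma$. A class of diagrams is \emph{hereditary} if it is closed under minors. A diagram is \emph{minimal outside} a class if it is not in the class but all its proper subdiagrams are.
\end{definition}

The relation $\preceq$ is transitive, because mutation at a vertex commutes with the deletion of other vertices.

Suppose that $k$ has exactly two neighbours, with $i\to k\to j$. If $i$ and $j$ are not adjacent, then mutating at $k$ and deleting $k$ replaces this path by an edge $i\to j$, whose weight is the product of the two weights. We call this operation \emph{shortening}. If instead $i,k,j$ form a simply-laced oriented triangle, the same operation removes $k$ together with the edge $j\to i$.

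A diagram is \emph{cyclically oriented} if all its cycles are oriented. A \emph{block} is a maximal 2-connected subgraph or a bridge. By Speyer's theorem \cite{Sp}, each block of a cyclically oriented diagram is obtained from one edge by repeatedly gluing a cycle along an existing edge. The glued cycles are all the cycles of the block. Conversely, a diagram whose blocks are built in this way from oriented cycles is cyclically oriented.

Thus the edges and cycles of a block form a tree under incidence. Once a root edge is chosen, we can speak of parents, children and depth in this tree. The vertices of a cycle that are not on its parent edge are its \emph{new} vertices.

\begin{definition}
An edge is \emph{free} if it lies in at most one cycle, and \emph{thick} if it lies in at least three. A cycle is \emph{saturated} if all its edges, with at most one exception, are thick. We denote by $\UU$ the class of simply-laced cyclically oriented diagrams with no saturated cycle.
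\end{definition}

The class $\UU$ is closed under taking subdiagrams and under gluing two diagrams at a vertex. Every vertex $\rho$ of a block lies on a free edge of that block. Indeed, root the block at an edge containing $\rho$; if the block has cycles, take the child edge at $\rho$ of a deepest cycle through $\rho$.

Three cycles on a common edge can be shortened to the diagram $D_4^{(1)}(3)$, which is 2-infinite. So a cyclically oriented simply-laced diagram that is 2-finite or minimal 2-infinite has at most one thick edge, and therefore lies in $\UU$.

\begin{definition}
For a quiver $Q$ and distinct vertices $a,c$, the \emph{contraction} $Q/ac$ is obtained by replacing $a$ and $c$ with one vertex $*$, where $b_{*j}=b_{aj}+b_{cj}$. A diagram $\Gamma\in\UU$ \emph{reduces} to $X$ if $X$ is obtained from $\Gamma$, up to isomorphism, by deleting vertices and contracting free edges, all diagrams along the way being in $\UU$. The \emph{series} of $X$ consists of the diagrams that reduce to $X$ by contractions alone.
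\end{definition}

Contracting a free edge of a cycle of length at least $4$ makes that cycle shorter. Contracting a free edge of a triangle cancels its other two edges. Each of Seven's families $D_n^{(1)}$, $D_n^{(1)}(r)$, $D_n^{(1)}(m,r)$, $D_n^{(1)}(m,r,s)$ lies in the series of its smallest member.

Finally, $\Theta$ denotes the oriented triangle $p\to q\to r\to p$ with four \emph{outer} oriented triangles glued on, namely $q\to x_i\to p$ and $r\to y_i\to q$ for $i=1,2$.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{th:main}
For every hereditary class $\CC$ there are finitely many diagrams $X_1,\dots,X_N\in\UU$ with the following properties.
\begin{itemize}
\item[(a)] A diagram in $\UU$ belongs to $\CC$ if and only if it reduces to none of the $X_i$. Every diagram in $\UU$ that is minimal outside $\CC$ lies in the series of some $X_i$.
\item[(b)] Suppose $\Theta\notin\CC$, and let $\Gamma$ be any simply-laced cyclically oriented diagram. Then $\Gamma\in\CC$ if and only if $\Gamma$ has no saturated cycle and reduces to none of the $X_i$. If $\Gamma$ is minimal outside $\CC$, then either it lies in the series of some $X_i$, or it is $\Theta$ with the outer triangles replaced by oriented cycles of arbitrary lengths.
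\end{itemize}
\end{theorem}

The test in this theorem involves no mutations. For the class of 2-finite diagrams, the $X_i$ can be read off from \cite{S1}.

\begin{corollary}\label{cor:acyclic}
Part (b) applies to the class of quivers that are mutation equivalent to an acyclic quiver. Thus the simply-laced cyclically oriented minimal obstructions to acyclic type lie in finitely many series.
\end{corollary}

Say that a set of diagrams is \emph{finitely based} if it has a finite subset containing a minor of each of its members. The proof of Theorem~\ref{th:main}(b) shows that, when $\Theta\notin\CC$, the simply-laced cyclically oriented diagrams outside $\CC$ are finitely based (after adjoining $\Theta$, which is one of them). Even this weaker conclusion fails without our hypotheses.

\begin{proposition}\label{pr:sharp}
There is a hereditary class $\CC$ such that the simply-laced cyclically oriented diagrams outside $\CC$ are not finitely based. There is also a hereditary class $\CC$ with $\Theta\notin\CC$ such that the cyclically oriented diagrams with weights at most $3$ outside $\CC$ are not finitely based.
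\end{proposition}

For a 2-infinite diagram $\Gamma$, let $d(\Gamma)$ be the least number of mutations that produces a heavy edge.

\begin{theorem}\label{th:number}
Let $\Gamma$ be a diagram with $n$ vertices.
\begin{itemize}
\item[(a)] If $\Gamma$ is 2-infinite, then $d(\Gamma)\leq\max(19,\lceil 3n/2\rceil-2)$. If it is also simply-laced, then $d(\Gamma)\leq\max(19,\lfloor 3n/2\rfloor-2)$.
\item[(b)] For every $n\geq5$ there is a tree of type $B^{(1)}_{n-1}$ with $d=\lceil 3n/2\rceil-2$, and a tree of type $D^{(1)}_{n-1}$ with $d=\lfloor 3n/2\rfloor-2$. So both bounds in (a) are optimal for all $n\geq14$.
\item[(c)] If $\Gamma$ is connected and 2-finite, then at most $\max(19,n-1)$ mutations turn it into a Dynkin diagram.
\end{itemize}
\end{theorem}

We deduce Theorem~\ref{th:main} from two lemmas. Recall that a quasi-order is a \emph{well-quasi-order} if every infinite sequence $x_1,x_2,\dots$ has $x_i\leq x_j$ for some $i<j$. Every subset is then the set of its elements lying above finitely many of them.

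\begin{lemma}\label{lem:contract}
If $a\to c$ is a free edge of $\Gamma\in\UU$, then $\Gamma/ac\preceq\Gamma$.
\end{lemma}

\begin{lemma}\label{lem:wqo}
Write $X\leq\Gamma$ if $\Gamma$ reduces to $X$. This is a well-quasi-order on $\UU$.
\end{lemma}

\section{Contraction of an edge: Proof of Lemma~\ref{lem:contract}}\label{sec:contract}

\subsection{Contractions and $c$-vectors}
Let $Q=(b_{ij})$ be a quiver. Let $\omega$ be the bilinear form with $\omega(e_i,e_j)=b_{ij}$ on the standard basis, and put $[x]_+=\max(x,0)$. Each sequence of mutations of $Q$ has a $C$-matrix, with columns $\mathbf c_i$; the empty sequence has the identity matrix. Every column is nonnegative or nonpositive \cite{DWZ}. We use the following facts from \cite{NZ}.
\begin{itemize}
\item[(C1)] The mutated quiver is $(\omega(\mathbf c_i,\mathbf c_j))$. If $\mathbf c_k$ has sign $\varepsilon$, a further mutation at $k$ replaces $\mathbf c_k$ by $-\mathbf c_k$, and every other $\mathbf c_j$ by $\mathbf c_j+[\varepsilon\,\omega(\mathbf c_k,\mathbf c_j)]_+\mathbf c_k$.
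\item[(C2)] Let $\varphi_k$ be the linear map sending $-e_k$ to $e_k$, and $e_j+[b_{kj}]_+e_k$ to $e_j$ for $j\neq k$. If $C$ is a $C$-matrix of $Q$ having $-e_k$ as a column, then $\varphi_kC$ is a $C$-matrix of $\mu_k(Q)$.
\end{itemize}
Here (C1) is Proposition~1.3 of \cite{NZ} together with the formula $B_t=C^TBC$. Statement (C2) follows from Proposition~1.4 and Theorem~1.2 there: the sign in that proposition is the sign of $C^{-1}e_k$, which is negative in our situation.

Fix distinct vertices $a,c$. Call $Q$ \emph{good} if $Q$ or its opposite has a $C$-matrix whose columns include $e_a+e_c$ and all $e_j$ with $j\neq a,c$.

\begin{lemma}\label{lem:good}
\begin{itemize}
\item[(a)] If $Q$ is good, then $Q/ac\preceq Q$.
\item[(b)] Suppose $b_{ac}=1$. If $a\to c$ is the only arrow leaving $a$, or the only arrow entering $c$, then $Q$ is good.
\item[(c)] If $k\neq a,c$ and $b_{ka}b_{kc}\geq0$, then $Q$ is good if and only if $\mu_k(Q)$ is good.
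\item[(d)] If $v\neq a,c$ is a source or a sink and $Q-v$ is good, then $Q$ is good.
\item[(e)] Suppose $j\neq a,c$ is not adjacent to both $a$ and $c$. Let $V$ be a set of vertices other than $a,c,j$, each having $j$ as its only neighbour in $\mu_j(Q)$. If $Q-V$ is good, then $Q$ is good.
\end{itemize}
\end{lemma}

\begin{proof}
Each statement is unchanged when all arrows are reversed, so we may assume that the given $C$-matrix does not belong to an opposite quiver.

(a) By (C1), the subquiver on the $n-1$ specified columns is $Q/ac$.

(b) In the first case mutate at $a$. In the second, mutate the opposite quiver at $c$.

(c) Mutate the given $C$-matrix at the column $e_k$. The specified columns become
\[
-e_k,\qquad e_j+[b_{kj}]_+e_k\quad(j\neq a,c,k),\qquad e_a+e_c+[b_{ka}+b_{kc}]_+e_k .
\]
By hypothesis $[b_{ka}+b_{kc}]_+=[b_{ka}]_++[b_{kc}]_+$. So $\varphi_k$ sends these columns to $e_k$, $e_j$ and $e_a+e_c$, and (C2) applies. The converse follows by symmetry.

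(d) By (c) we may mutate at $v$, so assume $v$ is a source. Apply to $Q$ the mutation sequence that works for $Q-v$. At each step $\varepsilon\mathbf c_k$ is nonnegative, so $\omega(\varepsilon\mathbf c_k,e_v)\leq0$. Hence the column $e_v$ never changes, and the other columns change as they do for $Q-v$.

(e) By (c), the quiver $\mu_j(Q-V)=\mu_j(Q)-V$ is good. By (d) so is $\mu_j(Q)$, and by (c) so is $Q$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:contract}}
We show that $\Gamma$ is good, by induction on the number of vertices plus the number of edges. We may assume that $\Gamma$ is connected. Each smaller diagram used below lies in $\UU$ and has $a\to c$ as a free edge.

If $\Gamma$ has only one block, let $K=\Gamma$ and root it at $a\to c$. Otherwise choose a block $K$ that does not contain the edge $a\to c$ and meets the rest of $\Gamma$ in a single vertex, and root $K$ at a free edge through that vertex. In both cases no new vertex of a cycle of $K$ equals $a$ or $c$, or lies in another block.

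If $K$ is a single edge, apply Lemma~\ref{lem:good}(b) or (d). If $\Gamma$ is a cycle, apply (b). So assume neither holds. Call a cycle of $K$ \emph{terminal} if all its child edges are free. Its new vertices then have degree $2$, and its parent edge is not $a\to c$.

\credit{Case 1}\emph{Some terminal cycle has length at least $4$.}
It contains a path $i\to k\to j\to h$ with $k$ and $j$ new. If $i$ and $h$ are adjacent, they span the parent edge. So $\{i,h\}\neq\{a,c\}$ in any case. The diagram $\mu_k(\Gamma)-k$ is $\Gamma$ with this cycle shortened, and it is good by induction. In $\mu_j\mu_k(\Gamma)$ the only neighbour of $k$ is $j$. Hence $\mu_k(\Gamma)$ is good by (e), and $\Gamma$ is good by (c).

\credit{Case 2}\emph{Some terminal cycle is a triangle whose parent edge is not thick.}
Let $k$ be its new vertex. Then $\mu_k(\Gamma)$ is $\Gamma-k$ with the parent edge subdivided into two free edges. It has one edge fewer than $\Gamma$, so induction and (c) apply.

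\credit{Case 3}\emph{Every terminal cycle is a triangle on a thick edge.}
Take a cycle of maximal depth. Its parent edge is thick, so it is not the root, and it has a parent cycle $Y$. Each child edge of $Y$ is either free, or thick and carrying only terminal triangles. Both kinds occur, since $Y$ is not saturated.

Choose consecutive child edges of different kinds. Reversing all arrows if necessary, and exchanging the names $a,c$ accordingly, we may write them as $y\to j\to i$ with $y\to j$ free. Let $V$ be the set of new vertices $x$ of the triangles $i\to x\to j\to i$ hanging on $j\to i$. The neighbours of $j$ are $y$, $i$ and the vertices of $V$. Mutation at $j$ cancels all the arrows $i\to x$, and $\Gamma-V$ is good by induction. So (e) applies unless $\{y,i\}=\{a,c\}$.

In that remaining case $K=\Gamma$, and $Y$ is the triangle $a\to c\to j\to a$. Its edges $a\to c$ and $c\to j$ are free, so $a\to c$ is the only arrow entering $c$. Now (b) applies.

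Thus $\Gamma$ is good, and Lemma~\ref{lem:good}(a) completes the proof. \qed

\section{Well-quasi-ordering: Proof of Lemma~\ref{lem:wqo}}\label{sec:wqo}

We use two classical theorems. By Higman's lemma \cite{Hi}, finite multisets over a well-quasi-order are well-quasi-ordered, where one multiset is below another if there is an injection that does not decrease elements. Kruskal's theorem \cite{Kr} concerns an infinite sequence $t_1,t_2,\dots$ of finite ordered rooted trees with labels in a well-quasi-order. It gives $i<j$ and an injection $\phi\colon t_i\to t_j$ that does not decrease labels and sends the children of each node $x$, in order, into distinct subtrees hanging from $\phi(x)$.

A \emph{branch} is a connected diagram in $\UU$ with a root vertex $\rho$ that lies in exactly one block. We order branches by reductions that never delete the root and take root to root. A connected diagram is a multiset of branches glued at a vertex, and parts that hang at a vertex can be reduced independently of the rest. By Higman's lemma, applied twice, it suffices to show that branches are well-quasi-ordered.

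\subsection{Encoding branches by trees}
Suppose they are not. Following Nash-Williams \cite{NW}, choose a sequence of branches $\Gamma_1,\Gamma_2,\dots$ that is \emph{bad}, meaning that $\Gamma_i\not\leq\Gamma_j$ for all $i<j$, and in which each term has as few vertices as possible given its predecessors.

Let $K_i$ be the block of $\Gamma_i$ containing the root $\rho$. At each vertex $u\neq\rho$ of $K_i$ there hangs a multiset $\lambda(u)$ of smaller branches. Each such branch $\Delta$ satisfies $\Delta\leq\Gamma_i$: keep only $\Delta$ and a shortest path from $\rho$ to $u$, and contract the path.

The set of all these smaller branches is well-quasi-ordered. Otherwise take a bad sequence $\Delta_1,\Delta_2,\dots$ of them. After discarding initial terms, we may assume that $\Delta_1$ comes from $\Gamma_p$ and that no $\Delta_s$ was taken from an earlier $\Gamma_i$. Then $\Gamma_1,\dots,\Gamma_{p-1},\Delta_1,\Delta_2,\dots$ is bad, contrary to the choice of $\Gamma_p$. Hence the multisets $\lambda(u)$ are well-quasi-ordered too.

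Root each $K_i$ at a free edge through $\rho$. After passing to a subsequence, we may assume that $\rho$ is always the tail of this edge; the case of the head is symmetric. Let $t_i$ be the incidence tree of $K_i$. Order the children of a cycle along its orientation, starting at the head of its parent edge, and order the children of an edge arbitrarily.

Say that an edge \emph{owns} its head if it is the root edge, or a child of a cycle other than the last child. Every vertex $u\neq\rho$ of $K_i$ has exactly one owner. Label each node by its depth modulo $4$, distinct residues being incomparable. In addition, label an edge by $\lambda(u)$ if it owns $u$, and by the empty multiset if it owns nothing.

Kruskal's theorem gives $i<j$ and $\phi\colon t_i\to t_j$. We show that $\Gamma_j$ reduces to $\Gamma_i$, which is a contradiction.

\subsection{The reduction}
Let $S\subset t_j$ be the union of the paths from the root to the image of $\phi$. Call the nodes of $S$ outside the image \emph{links}. Each link has exactly one child in $S$.

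\credit{Step 1}At a vertex owned by $\phi(e)$, reduce the hanging branches to the label of $e$. Delete all other branches hanging from $K_j$. Then delete the new vertices of all cycles not in $S$.

Now every remaining edge of $K_j$ outside $S$ is free, and every link edge lies in at most two cycles. The edge $\phi(e)$ lies in as many cycles as $e$ does, unless $e$ is the root edge, in which case $\phi(e)$ lies in at most two. Therefore
\begin{equation}\label{eq:thick}
\text{every thick edge of the block is $\phi(e)$ for a thick edge $e$ of $K_i$.}
\end{equation}

\credit{Step 2}In each cycle $\phi(Z)$, contract the child edges that are not in $S$. The edges of $\phi(Z)$ then correspond, in order, to those of $Z$.

\credit{Step 3}It remains to remove the links. Because of the depth labels, each maximal path of links contains an even number of cycles. Read from one of its ends, it has the form
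\[
f_0,\ Y_1,\ f_1,\ Y_2,\ \dots,\ f_{2s-1},\ Y_{2s}
\]
and is followed by an image edge $f_{2s}$. The edge $f_0$ either lies on an image cycle $Z'$, or is the root edge of $K_j$.

Contract the edges of $Y_1$ other than $f_0$ and $f_1$, all of which are free. The last contraction cancels $f_0$ against $f_1$. This merges $Z'$ and $Y_2$ into one oriented cycle or, if there is no $Z'$, turns what is left of $Y_2$ into a path. Next contract the edges of $Y_2$ other than $f_2$. They are free, and no further cancellation occurs.

As a result $Y_1$ and $Y_2$ disappear, and $f_2$ takes the place of $f_0$. Contracting along one oriented cycle identifies the head of one of its two chosen edges with the tail of the other. So after two cycles the head of $f_2$ is identified with the head of $f_0$, and the tail with the tail. Repeat this until no links remain.

\smallskip
Throughout Steps 2 and 3 the diagram is cyclically oriented and \eqref{eq:thick} holds. A link cycle has at most one thick edge, so it is not saturated. Any other cycle of the block has a separate edge for each edge of some cycle of $K_i$, and such an edge is thick only if the corresponding edge of $K_i$ is thick. So it is not saturated either. Hence all the diagrams lie in $\UU$.

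At the end the block has become $K_i$, with $\rho$ as the tail of the root edge and with $\lambda(u)$ hanging at each $u\neq\rho$. Thus $\Gamma_j$ reduces to $\Gamma_i$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:pfmain}

By Lemma~\ref{lem:wqo} there are $X_1,\dots,X_N\in\UU\setminus\CC$ such that every diagram in $\UU\setminus\CC$ reduces to one of them. Conversely, if $\Gamma$ reduces to $X_i$, then $X_i\preceq\Gamma$ by Lemma~\ref{lem:contract}, so $\Gamma\notin\CC$.

Suppose that a reduction of $\Gamma$ to $X_i$ deletes a vertex. We can instead delete at the outset all vertices of $\Gamma$ that were merged into it, so a proper subdiagram of $\Gamma$ reduces to $X_i$. This cannot happen if $\Gamma$ is minimal outside $\CC$. Part (a) follows.

For (b), suppose that $\Gamma$ has a saturated cycle $Y$. Then $Y$ has two consecutive thick edges. Let $\Gamma'$ be the subdiagram formed by $Y$ and two further cycles on each of these edges. Shortening its five cycles gives $\Theta$, so $\Gamma'\notin\CC$ and $\Gamma\notin\CC$. If $\Gamma$ is minimal outside $\CC$, then $\Gamma=\Gamma'$. In that case $Y$ is saturated and has exactly two thick edges, so it is a triangle. Together with (a), this proves (b). \qed

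\subsection{Proof of Corollary~\ref{cor:acyclic}}
The class is hereditary by \cite{BMR}; see also \cite{Wa}. By \cite{S3}, each of its members has a set of edges that meets every oriented cycle an odd number of times and every non-oriented cycle an even number of times.

The minor $\mu_{y_1}\mu_{x_1}(\Theta)-y_1$ consists of the three paths
\[
p\to x_1\to q,\qquad q\to x_2\to p,\qquad p\leftarrow r\to y_2\to q .
\]
Exactly one of its three cycles is oriented, and each edge lies in exactly two of them. So no such set of edges exists, and $\Theta$ is not of acyclic type. \qed

\subsection{Proof of Proposition~\ref{pr:sharp}}
Suppose that $Z_3,Z_4,\dots$ are diagrams of increasing size, none a minor of another. Let $\CC$ consist of the diagrams that are minors of some $Z_k$ and have fewer vertices than that $Z_k$. This class is hereditary and contains no $Z_k$. A minor of $Z_k$ outside $\CC$ has as many vertices as $Z_k$. So no set of diagrams outside $\CC$ that contains all the $Z_k$ is finitely based. It remains to find two such sequences.

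\credit{Case 1}\emph{Simply-laced diagrams.}
Let $Z_k$ be an oriented $k$-cycle with two oriented triangles glued on each edge. It has $3k$ vertices. It is the quiver of a triangulated sphere with $k+2$ punctures: join two poles by $k$ arcs, and put a self-folded triangle in each digon.

We use three facts from \cite{FST}. Deleting vertices corresponds to cutting along arcs. A triangulation of a surface of genus $0$ with $p$ punctures, $b$ boundary components and $m$ boundary marked points has $3b+3p+m-6$ arcs. The corank of its matrix is $p$ plus the number of boundary components with an even number of marked points.

In particular $Z_k$ has corank $k+2$. If $Z_k\preceq Z_l$ with $k<l$, then $Z_k$ also comes from a surface of genus $0$ with $m\geq1$. Counting arcs gives $p+b<k+2$, which contradicts the value of the corank.

\credit{Case 2}\emph{Weights at most $3$.}
Let $Z_k$ be the path $0\to1\to\dots\to k$ with weights $(w_1,\dots,w_k)=(3,2,\dots,2,3)$. It is the diagram of the matrix with $b_{i-1,i}=w_i$ and $b_{i,i-1}=-1$, which has the skew-symmetrizer $d_i=w_1\cdots w_i$. After any mutations, an edge between $i<j$ has weight $(d_j/d_i)\,b_{ji}^2$. So there are never edges of weight $1$, and hence $\Theta\notin\CC$. Moreover, an edge of weight at most $3$ joins consecutive vertices and has its original weight. A connected minor of $Z_l$ with weights at most $3$ and two edges of weight $3$ therefore has $l+1$ vertices. Thus $Z_k\preceq Z_l$ forces $k=l$. \qed

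\section{The number of mutations: Proof of Theorem~\ref{th:number}}\label{sec:number}

If $M$ is a 2-infinite subdiagram of $\Gamma$, then $d(\Gamma)\leq d(M)$. So it suffices to prove (a) for the diagrams in Seven's list \cite[Theorem~3.1]{S1}. A heavy edge has $d=0$, and we disregard it.

\subsection{Cycles and the infinite series}\label{ss:series}
For a 2-infinite diagram with $n$ vertices put $\epsilon(\Gamma)=d(\Gamma)-(n-2)$. Suppose that $\Gamma'$ is 2-infinite and is obtained from $\Gamma$ by $s$ mutations and $t$ deletions. Then $\epsilon(\Gamma)\leq\epsilon(\Gamma')+s-t$, and we call $s-t$ the \emph{cost}. Shortening has cost $0$. For the diagrams in Tables 1 and 2 of \cite{S1} we prove
\begin{equation}\label{eq:eps}
\epsilon\leq\lceil n/2\rceil,\quad\text{and}\quad\epsilon\leq\lfloor n/2\rfloor\ \text{ in the simply-laced case.}
\end{equation}

\credit{Case 1}\emph{A non-oriented cycle with $\sigma$ sources.}
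We claim $\epsilon\leq\sigma-1$. For a triangle, mutating at the vertex that is neither a source nor a sink gives a heavy edge, so $\epsilon\leq0$. A longer cycle can be shortened unless its orientation alternates. If it alternates, a mutation at a source lowers $\sigma$ by one. The claim follows by induction, and $\sigma\leq n/2$.

\credit{Case 2}\emph{A diagram of Table 1 containing an oriented cycle.}
Shorten each of the cycles of variable length to a triangle. Then remove its vertex of degree $2$, together with the opposite edge, as in Section~\ref{sec:def}. All this has cost $0$. From $B_n^{(1)}(r)$ we obtain a directed path with weights $2,2$, which has $\epsilon=0$. From $D_n^{(1)}(r)$ we obtain a 4-cycle with one source. The other three families give smaller trees of type $B^{(1)}$ or $D^{(1)}$.

\credit{Case 3}\emph{A tree of type $B^{(1)}$, $C^{(1)}$ or $D^{(1)}$.}
The tree is a simply-laced path $x_1,\dots,x_k$, with $k\geq1$, and two \emph{ends} attached at $x_1$ and $x_k$. An end is \emph{weighted} if it is a leaf on an edge of weight $2$. Otherwise it is a pair of leaves. It is \emph{twin} if their edges point the same way, and \emph{split} if they do not.

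Record the directions of the edges along the path as a word in the letters $R,L$, adding one letter for each end that is not split. If the word has length $\ell$, and there are $t$ twin and $s$ split ends, then $n=\ell+1+t+2s$.

Suppose $\ell\geq4$. If two consecutive letters agree, mutate at the vertex between them and delete it. This removes one letter at cost $0$. Otherwise, one mutation changes four consecutive letters $RLRL$ to $RRLL$, or $LRLR$ to $LLRR$, and two letters can then be removed. This lowers $n$ by $2$ at cost $1$. By induction we may assume $\ell\leq3$.

Suppose there is a split end $a\to x_1\to b$, and that all other edges at $x_1$ point the same way. By symmetry, let them point away from $x_1$. Mutate at $x_1$ and then at $b$, and delete $b$. At cost $1$, this leaves a path $a\to y\to x_1$ through each other neighbour $y$ of $x_1$, and no further edges at $a$ or $x_1$. If $k\geq2$, the split end has moved to $x_2$ and one letter has disappeared. If $k=1$, we obtain a directed path with weights $2,2$ or a 4-cycle with one source, so $\epsilon=0$ for the result. We now distinguish four possibilities.
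\begin{itemize}
\item Exactly one end is split. The move just described gives $\epsilon\leq\ell$, and $n\geq\ell+3$.
\item Both ends are split. After $\ell$ moves we have $k=1$. Mutating at $x_1$ and deleting it gives an alternating 4-cycle. So $\epsilon\leq\ell+1$, and $n=\ell+5$.
\item No end is split and some end is twin. Mutating at one of its leaves makes it split and removes a letter. So $\epsilon\leq\ell$. Here $n\geq\ell+2$, and $n=\ell+3$ in the simply-laced case.
\item Both ends are weighted. At most $\ell-1$ mutations at leaves make the path directed, and shortening then gives a heavy edge. So $\epsilon\leq\ell-1$, and $n=\ell+1$.
\end{itemize}
Since $\ell\leq3$, each of these bounds implies \eqref{eq:eps}.

\subsection{The exceptional diagrams}
We show that $d\leq19$ for the diagrams in Tables 3--6 of \cite{S1}.

\credit{Case 1}\emph{Three vertices.}
The oriented triangle with weights $3,3,1$ has $d=1$. A path with weights $3,a$ becomes directed after at most one mutation. Mutating at its middle vertex then gives a heavy edge or that triangle. So $d\leq3$.

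\credit{Case 2}\emph{Type $F_4^{(1)}$.}
Each of these diagrams becomes a tree after at most three mutations, by the procedure in the proof of \cite[Lemma~6.1]{S1}. The longest case is $F_4^{(1)}(4^1;3^1)$, where one mutates at $b_1,b_2,a_2$ in the labelling used there.

An edge of a tree can be reversed by mutating once at each vertex on one side of it. So at most six further mutations give the orientation
\[
v_1\leftarrow v_2\leftarrow v_3\overset{2}{\longrightarrow}v_4\to v_5 .
\]
Mutating at $v_4,v_3,v_5$ and deleting $v_5$ gives a tree of type $B_3^{(1)}$, which has $d\leq4$ by \eqref{eq:eps}. Altogether $d\leq16$.

\credit{Case 3}\emph{Type $E_l^{(1)}$, $l=6,7,8$.}
By \cite{BRS}, the diagram is the quiver of the cluster-tilting object given by a preprojective tilting module $T=\bigoplus T_i$ over a hereditary algebra $H$ of type $E_l^{(1)}$. Let $\delta$ be the null root of $H$. The minimal positive radical vector of the tame concealed algebra $\operatorname{End}_H(T)$ has coordinates $\langle\underline{\dim}\,T_i,\delta\rangle$, and one of these equals $1$, as the list in \cite{HV} shows. The corresponding summand is $T_v=\tau^{-t}P_x$, where $\delta_x=1$. So $x$ is a leaf whose removal leaves $E_l$.

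Both $T$ and $\tau^{-t}H$ contain $T_v$. They are therefore connected by mutations that keep $T_v$ fixed \cite{CK}. Such mutations trace out the exchange graph of finite type $E_l$.

Let $y$ be the neighbour of $x$. Reversing all arrows if necessary, assume $x\to y$. Under mutations at vertices other than $x$, starting from $\tau^{-t}H$, the row of $x$ changes in the same way as row $y$ of the $C$-matrix of $E_l$. Every positive root is a $c$-vector of this acyclic quiver \cite{NC}, and the highest root has $y$-coordinate $2$. So some seed containing $T_v$ has a double arrow.

Hence $d$ is at most the diameter of the exchange graph of type $E_l$. These diameters are $11$, $14$ and $19$ \cite[Table~2]{CP}. This completes the proof of (a).

\subsection{The lower bound}
Consider a disc with marked points on its boundary, a puncture $P$, and a second interior point $Q$, which is either a puncture or an orbifold point. We use ideal triangulations, drawing the pending arc at an orbifold point as a loop around it.

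The diagram of a triangulation is defined as follows \cite{FST,FeST2}. Every triangle that is not self-folded contributes arrows between its consecutive arcs. The inner arc of a self-folded triangle copies the arrows of the enclosing loop. Arrows at the pending arc have weight $2$. Opposite arrows cancel, and two parallel arrows give weight $4$. Up to isomorphism of diagrams, every mutation is realized by a flip.

Call an arc \emph{separating} if both its ends are on the boundary and it separates $P$ from $Q$; loops are allowed. The separating arcs of a triangulation $T$ are linearly ordered from $P$ to $Q$, say $\gamma_0,\dots,\gamma_\ell$. Consecutive ones are two sides of a triangle. Write $R$ or $L$ for this triangle according as one leaves it, on the way to $Q$, through the right or the left side. This gives a word, which is empty if there is at most one separating arc.

Let $\beta(T)$ be the number of maximal constant runs in this word. Let $N(T)$ be the number of arcs that are separating or join the boundary to a puncture. Define
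\[
\Psi(T)=N(T)-2+W(\beta(T)),
\]
where $W(0)=0$, $W(1)=1$, and $W(\beta)=\lceil\beta/2\rceil+1$ for $\beta\geq2$. The function $W$ is nondecreasing, and
\begin{equation}\label{eq:W}
W(\beta)-W(\beta-1)\leq1\quad(\beta\geq1),\qquad W(\beta)-W(\beta-2)=1\quad(\beta\geq4).
\end{equation}

\begin{lemma}\label{lem:psi}
A flip changes $\Psi$ by at most $1$. If the diagram of $T$ has a heavy edge, then $\Psi(T)=0$.
\end{lemma}

\begin{proof}
A flip changes $N$ by at most $1$. If neither the old nor the new arc is separating, the word does not change. So, by symmetry, assume that the old arc is $\gamma_i$.

If $\ell=0$, the word is empty before and after the flip.

Suppose $0<i<\ell$. If the two adjacent letters agree, the flip removes one of them and $\beta$ does not change. If they differ, the flip interchanges them and $N$ does not change. An interchange alters $\beta$ by at most $2$, and by exactly $2$ only if the larger value is at least $4$. So \eqref{eq:W} applies.

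Finally suppose $\ell\geq1$ and $i\in\{0,\ell\}$. If $\gamma_i$ is the pending arc, the flip changes the last letter. Otherwise the triangle beyond $\gamma_i$ has a puncture as its opposite vertex, since no further separating arc exists. The new arc then joins that puncture to the boundary, and an extreme letter disappears. In both cases $N$ does not change and $\beta$ changes by at most $1$. This proves the first statement.

A pending arc, or the loop of a self-folded triangle, lies in only one contributing triangle. So a heavy edge requires two triangles glued along two arcs into an annulus. The inner boundary of this annulus is a loop based at a puncture and enclosing the other interior point. Its outer boundary is a loop based on the boundary of the disc. Hence there is no separating arc, and the two glued arcs are the only arcs counted by $N$. Thus $\Psi(T)=0$.
\end{proof}

Let $T_0$ consist of a strip of $m\geq2$ triangles with an alternating word, each having a boundary segment as its third side. Let the first separating arc be the loop of a self-folded triangle around $P$. Let the last be the pending arc, or the loop of a self-folded triangle around $Q$. All $n$ arcs are counted by $N$, and $\beta=m$. By Lemma~\ref{lem:psi}, the diagram of $T_0$ satisfies
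\[
d\geq n-2+\lceil m/2\rceil+1 .
\]
If $Q$ is an orbifold point, the diagram is a tree of type $B^{(1)}_{n-1}$ and $m=n-2$. The bound is then $\lceil3n/2\rceil-2$. If $Q$ is a puncture, the diagram is a tree of type $D^{(1)}_{n-1}$ and $m=n-3$. The bound is then $\lfloor3n/2\rfloor-2$. By \eqref{eq:eps}, equality holds in both cases. This proves (b).

\subsection{Diagrams of finite type}
For the exceptional types, (c) follows from the diameters in \cite[Table~2]{CP}, which are at most $19$.

For the classical types we use a standard fact. If a triangulation of a polygon is not the fan at a given corner, then some flip increases the number of arcs at that corner. In type $A_n$, choose a corner that already has an arc; the fan is reached in at most $n-1$ flips. In type $B_n$, apply the same argument to the polygon outside the pending loop, using a corner of that loop.

In type $D_n$, let $q_1,\dots,q_r$ be the boundary endpoints of the arcs at the puncture, in cyclic order. Flip the arcs ending at $q_2,\dots,q_r$ in turn. This creates a self-folded triangle, and the other new arcs all start at one corner of the polygon outside it. Complete them to the fan at that corner. At most $n-1$ flips are used in total.

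In each case the resulting diagram is a Dynkin diagram. This proves (c). \qed

\end{document}
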